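\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathbb{H}_3}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{Generalised massive gravity at one loop on hyperbolic quotients:\\ phase, finiteness and AdS/(L)CFT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the 1-loop partition function of generalised massive gravity, including its phase, on every convex cocompact hyperbolic 3-manifold $\Gamma\backslash\HH$. It is built from chiral Selberg zeta functions. It is finite and non-zero for all masses with non-vanishing real part, even where the products over geodesics diverge. For conformal Chern--Simons gravity it is finite if and only if $H^2(\Gamma;\mathbb{R}^{3,1})=0$, which holds for all handlebodies and fails for Fuchsian wormholes. On handlebodies of any genus the results agree, to all orders in the sewing parameters, with generalised free (logarithmic) conformal field theories.
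\end{abstract}

\section{Introduction}

A 2-dimensional CFT can be put on any Riemann surface, so a conjectured AdS$_3$/CFT$_2$ duality can be tested on many more backgrounds than thermal AdS. The relevant saddles are the quotients $X=\Gamma\backslash\HH$ with smooth compact conformal boundary, known as convex cocompact manifolds. They include handlebodies of every genus and wormholes with several boundaries. For Einstein gravity their 1-loop partition function is \cite{GMY}
\begin{equation}
Z_{\rm E}=\prod_{\gamma\in\mathcal P}\prod_{n=2}^\infty\frac1{|1-q_\gamma^n|}\,. \label{ZE}
\end{equation}
Here $\mathcal P$ is the set of primitive conjugacy classes of $\Gamma$, with $\gamma$ and $\gamma^{-1}$ counted separately. Each $\gamma$ is conjugate to $z\to q_\gamma z$ with $|q_\gamma|<1$.

Generalised massive gravity (GMG) \cite{BHT} has two massive gravitons in addition. Extending work on topologically massive gravity \cite{GGV}, Bertin, Grumiller, Vassilevich and Zojer \cite{BGVZ} reduced its 1-loop path integral to
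\begin{equation}
Z_{\rm GMG}=Z_{\rm E}\,Z_{m_1}Z_{m_2}\,,\qquad Z_m=\big[\det(m+iC)^{TT}_2\big]^{-1/2}\qquad(m_1m_2\neq0)\,,\label{ZGMG}
\end{equation}
where $C$ is the curl on transverse-traceless (TT) tensors. For conformal Chern--Simons gravity (CSG) they found
\begin{equation}
Z_{\rm CSG}=Z_{\rm E}\,Z_{m=0}\,\big[\det(-\nabla^2+3)_0\big]^{1/2}\,.\label{ZCSG}
\end{equation}
They evaluated these expressions on thermal AdS and matched them with (log) CFT characters. Only $|Z_m|$ came from a calculation. The phase, which tells left-movers from right-movers, was chosen by hand.

Several extensions have appeared since. Chen, Song and Zhang \cite{CSZ} carried the torus formula at the logarithmic point over to Schottky groups and confirmed it against a log CFT through sixth order in the cross ratio of two intervals. Determinants of second order operators for massive fields of any spin on hyperbolic quotients were given by Bourne, Fliss and Knighton \cite{BFK}; see also \cite{HMSZ}. These contain both helicities and thus determine $|Z_m|$. Products that separate the helicities occur in quasinormal mode calculations on the solid torus \cite{DD,CKS}. In mathematics, the phase of a first order operator was related to a Selberg zeta function by Millson \cite{Millson}, and for the Dirac operator on convex cocompact manifolds by Guillarmou, Moroianu and Park \cite{GMP}.

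At higher genus there is a further problem. A product over $\mathcal P$ for a field of dimension $\Delta$ converges absolutely only if $\Delta>\delta$, where $\delta<2$ is the Hausdorff dimension of the limit set of $\Gamma$. For a scalar the divergence is physical, since the field condenses at $\Delta=\delta$ \cite{DMMM}. A massive graviton has $\Delta=1+|m|$. Therefore all theories with $|m|<1$ are at risk, and CSG most of all.

In this paper we determine the phase and settle the question of finiteness. Define
\begin{equation}
\zeta_k(m)=\prod_{\gamma\in\mathcal P}\prod_{a,b=0}^\infty\big(1-q_\gamma^{h+a}\bar q_\gamma^{\,\bar h+b}\big)\,,\qquad h=\frac{1+m+k}2\,,\quad\bar h=\frac{1+m-k}2\,,\label{zeta}
\end{equation}
for integer $k$, with $q^h\bar q^{\bar h}=|q|^{1+m}(q/|q|)^k$. We show on every convex cocompact $X$ that $\zeta_{\pm2}$ extend to holomorphic functions \emph{without zeros} on $\re m>0$, and that
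\begin{equation}
Z_m=\zeta_2(m)^{-1/2}\quad(\re m>0)\,,\qquad Z_m=\zeta_{-2}(-m)^{-1/2}\quad(\re m<0)\,.\label{main1}
\end{equation}
In particular, massive gravitons never condense. At the partially massless point the behaviour is fixed by a cohomology group,
\begin{equation}
\zeta_2(m)=m^N\big(c+O(m)\big)\,,\qquad c\neq0\,,\qquad N=\dim H^2(\Gamma;\mathbb R^{3,1})\,,\label{main2}
\end{equation}
where $\Gamma\subset SO(3,1)$ acts in the vector representation. Finally, we derive the handlebody results on the CFT side for any genus and for Jordan cells of any rank. This extends the sewing arguments for Einstein and higher spin gravity \cite{CW} and for scalars \cite{DMMM}.

Section \ref{sec:2} contains the bulk calculation and section \ref{sec:3} the comparison with (log) CFTs. Section \ref{sec:4} summarises and lists what remains open. Appendix \ref{app:A} proves two estimates for the Green function on $\HH$. Appendix \ref{app:B} counts zero modes. Appendix \ref{app:C} gives a second proof that CSG is finite on handlebodies and shows convergence of its CFT expansion.

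\section{One-loop partition function}\label{sec:2}

We first fix conventions. The group $\Gamma\subset PSL(2,\mathbb C)$ is discrete and torsion-free. Convex cocompactness means that adding the (non-empty) conformal boundary turns $X$ into a compact manifold with boundary. The metric on $\HH$ is $(|\dd z|^2+\dd y^2)/y^2$, and $t=-\ln y$. Components refer to the orthonormal frame of these coordinates. Helicity $k$ is the charge under rotations of $z$, with $k=1$ for $\dd z$. The symbol $\lesssim$ means an inequality up to a constant factor.

With $\sigma$ the sign of the Einstein--Hilbert term, $\mu$ the Chern--Simons coupling and $1/M^2$ the curvature squared coupling, the masses are \cite{BGVZ}
\begin{equation}
m_{1,2}=\frac{M^2}{2\mu}\pm\sqrt{\frac12-\sigma M^2+\frac{M^4}{4\mu^2}}\,.
\end{equation}
The derivation of \eqref{ZGMG} and \eqref{ZCSG} in \cite{BGVZ} uses only local identities of constant curvature spaces. We take these two formulas as our starting point on $X$.

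\subsection{A Dirac operator for massive gravitons}\label{sec:2.1}

The projection onto TT tensors is non-local. We avoid it by embedding $C$ in an elliptic operator. Let $V_1$ denote vectors and $V_2$ traceless symmetric tensors, and set
\begin{align}
(Cv)_\mu&=\varepsilon_\mu{}^{\rho\sigma}\nabla_\rho v_\sigma\,,&
(Ch)_{\mu\nu}&=\tfrac12\big(\varepsilon_\mu{}^{\rho\sigma}\nabla_\rho h_{\sigma\nu}+\varepsilon_\nu{}^{\rho\sigma}\nabla_\rho h_{\sigma\mu}\big)\,,\nonumber\\
(Sv)_{\mu\nu}&=\nabla_{(\mu}v_{\nu)}-\tfrac13g_{\mu\nu}\nabla\!\cdot v\,,&
(S^\dagger h)_\nu&=-\nabla^\mu h_{\mu\nu}\,.
\end{align}
Commuting derivatives gives
\begin{equation}
CS=\tfrac12SC\,,\qquad C^2+\tfrac32SS^\dagger=(-\nabla^2-3)_2\,,\qquad \tfrac14C^2+\tfrac32S^\dagger S=(-\nabla^2+1)_1\,.
\end{equation}
Hence the operator
\begin{equation}
\D=\begin{pmatrix}C&\sqrt{3/2}\,S\\ \sqrt{3/2}\,S^\dagger&-C/2\end{pmatrix}\quad\text{on }V_2\oplus V_1\,,\qquad \D^2=(-\nabla^2-3)_2\oplus(-\nabla^2+1)_1\,,
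\end{equation}
is of Dirac type. It is essentially self-adjoint because $X$ is complete \cite{Chernoff}. For a real function $\chi$ the commutator $c_\chi=[i\D,\chi]$ is a matrix of norm $|\dd\chi|$.

On TT tensors $\D=C$. The polar decomposition of $S$ identifies their orthogonal complement with two copies of $V_1$, on which $\D=\frac12C\otimes\sigma_3+\sqrt{3/2}\,|S|\otimes\sigma_1$. This anticommutes with the Pauli matrix $\sigma_2$, so its spectrum is symmetric. Its square is the Hodge Laplacian plus $3$. Thus all spectrum of $\D$ in $(-\sqrt3,\sqrt3)$ is TT, and the TT determinant is
\begin{equation}
\det(m+iC)^{TT}_2=\frac{\det(m+i\D)}{\det(m^2+1-\nabla^2)_1}\,.\label{ratio}
\end{equation}
The fields on the right hand side are unconstrained.

Now consider fields of the form $y\,u(t)$ with spin $s$ and helicity $k$. On $u$ the operators act as
\begin{equation}
iC=\frac ks\,\partial_t\,,\qquad-\nabla^2=-\partial_t^2+1+s(s+1)-k^2\,,\qquad\D^2=-\partial_t^2+4-k^2\,.\label{horo}
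\end{equation}
The sign in the first equation fixes the orientation. With this choice $m=1$ degenerates with the left-moving boundary graviton, as in \cite{BGVZ}. For $|k|\le1$ the operator $\D$ is a traceless $2\times2$ block. For $\re m>0$ the decaying Green functions $F_k(t)$ of $m+i\D$ are therefore
\begin{equation}
F_2=\theta(t)\,e^{-mt}\,,\qquad F_{-2}=\theta(-t)\,e^{mt}\,,\qquad F_k=(m-i\D)\,\frac{e^{-\nu_k|t|}}{2\nu_k}\quad(|k|\le1)\,,\label{Fk}
\end{equation}
with $\nu_k=\sqrt{m^2+4-k^2}$. The two helicities $\pm2$ propagate in opposite directions. This is the origin of the phase.

\subsection{Generalised massive gravity}\label{sec:2.2}

Let $\re m>0$. Denote the $L^2$ inverse of $m+i\D$ by $R_m$ on $X$ and by $G_m$ on $\HH$. Both are holomorphic in $m$ and have norm at most $1/\re m$. Near the diagonal the difference of kernels $W_m=R_m-G_m$ solves the homogeneous equation in both arguments, so it is smooth. We define
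\begin{equation}
\partial_m\ln\det(m+i\D)=\int_X\tr W_m(x,x)\,,\qquad\lim_{m\to+\infty}\ln\det(m+i\D)=0\,.\label{def}
\end{equation}
The subtracted term is the usual volume term, which only renormalises the action. The denominator of \eqref{ratio} is defined in the same way.

This definition contains no choice of phase. A mode with $C=\lambda$ contributes $\ln(m+i\lambda)$, and every continuous branch of this logarithm has the same $m$-derivative. The integration constant expresses the decoupling of an infinitely heavy graviton.

We show first that the integral \eqref{def} converges. Let $\rho$ be the geodesic distance. Appendix \ref{app:A} proves that away from the diagonal
\begin{equation}
|G_m|\lesssim e^{-p\rho}\qquad\text{for any }p<1+\re m\,,\label{estA}
\end{equation}
locally uniformly in $m$. Up to a compact set, $X$ is covered by finitely many half-balls $|z|^2+y^2<1/16$, each in its own Poincar\'e chart, such that the larger half-ball $|z|^2+y^2<1$ still embeds in $X$. We glue in the free Green function, in the spirit of \cite{GZ}. Take cutoffs $\chi,\chi'$ that depend on the Euclidean radius, equal $1$ up to radius $1/2$, vanish near radius $1$, and obey $\chi=1$ on a neighbourhood of the support of $\chi'$. Applying $m+i\D$ to $\chi G_m$ from the left, and to $G_m\chi'$ from the right, gives
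\begin{equation}
R_m(\cdot,x)=\chi G_m(\cdot,x)-R_m\,c_\chi G_m(\cdot,x)\,,\qquad R_m(x,\cdot)=G_m(x,\cdot)\chi'+G_m(x,\cdot)c_{\chi'}R_m\,,
\end{equation}
for $x$ in the small half-ball. Insert the second equation into the first and use $\chi'c_\chi=0$. The result is
\begin{equation}
W_m(x,x)=-A\,R_m\,B\,,\qquad A=G_m(x,\cdot)\,c_{\chi'}\,,\qquad B=c_\chi\,G_m(\cdot,x)\,.\label{ARB}
\end{equation}
At points $x'=(z',y')$ where the cutoffs vary we have $|c_\chi|,|c_{\chi'}|\lesssim y'$ and $e^{-\rho}\lesssim yy'$. Therefore
\begin{equation}
\|A\|^2,\ \|B\|^2\lesssim\int\frac{\dd^2z'\dd y'}{y'^3}\,y'^2\,(yy')^{2p}\lesssim y^{2p}\,,\qquad|W_m(x,x)|\lesssim\frac{y^{2p}}{\re m}\,.\label{Wbound}
\end{equation}
Since we may take $p>1$, this is integrable against $\dd^2z\,\dd y/y^3$. The compact part of $X$ is handled by \eqref{ARB} with cutoffs in small balls. So the integral \eqref{def} is holomorphic in the whole half-plane $\re m>0$.

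The same holds for the denominator of \eqref{ratio}, because $2m(m^2+1-\nabla^2)_1^{-1}$ is the $V_1$ block of $(m+i\D)^{-1}+(m-i\D)^{-1}$. Consequently $\ln\det(m+iC)^{TT}_2$ is holomorphic for $\re m>0$, and the determinant has neither zeros nor poles there.

It remains to evaluate it for large $\re m$. By \eqref{estA} the method of images then converges absolutely. We sort the images into conjugacy classes. Bring a representative $\gamma=\gamma_0^n$, with $\gamma_0$ primitive, into the form $(z,y)\to(qz,|q|y)$. Let $\ell=-\ln|q|=n\ell_0$. The centraliser of $\gamma$ is generated by $\gamma_0$ and has the fundamental domain $0\le t<\ell_0$. Pulling back by $\gamma$ multiplies helicity $k$ by $(q/|q|)^k$.

The kernel $G_m$ depends on the horizontal coordinates only through their difference, which here is $(q-1)z$. Its integral over this difference is the Green function for $z$-independent fields, $y_1y_2F_k(t_1-t_2)$. The class of $\gamma$ thus contributes
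\begin{equation}
\frac{\ell_0\,|q|}{|1-q|^2}\sum_{k=-2}^2\Big(\frac q{|q|}\Big)^k\tr F_k(\ell)\label{orb}
\end{equation}
to \eqref{def}. By \eqref{Fk} the term $k=-2$ vanishes. For $|k|\le1$ we have $\tr F_k(\ell)=(m/\nu_k)e^{-\nu_k\ell}$. The same calculation for the denominator of \eqref{ratio} yields exactly these three terms, so that
\begin{equation}
\det(m^2+1-\nabla^2)_1=\zeta_1(\nu_1)\,\zeta_{-1}(\nu_1)\,\zeta_0(\nu_0)\,.\label{vec}
\end{equation}
Only $k=2$ is left in the ratio. Integrating over $m$ we obtain
\begin{equation}
\ln\det(m+iC)^{TT}_2=-\sum_{\gamma\in\mathcal P}\sum_{n=1}^\infty\frac{q_\gamma^{2n}\,|q_\gamma|^{n(m-1)}}{n\,|1-q_\gamma^n|^2}=\ln\zeta_2(m)\,.\label{lndet}
\end{equation}
For $\re m<0$ we write $m+iC=-(-m-iC)$ and drop the constant sign. Replacing $C$ by $-C$ exchanges the helicities $\pm2$. This completes the proof of \eqref{main1}. The square root in \eqref{main1} is defined by the holomorphic logarithm \eqref{lndet}.

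Our result for GMG with positive masses is therefore
\begin{equation}
Z_{\rm GMG}=Z_{\rm E}\,\big[\zeta_2(m_1)\,\zeta_2(m_2)\big]^{-1/2}\,,\label{GMGfinal}
\end{equation}
and other signs follow from \eqref{main1}. For thermal AdS, $\mathcal P$ has two elements with equal $q$. Then \eqref{lndet} reproduces the phases proposed in \cite{BGVZ} for both signs of the mass. For Schottky groups and $m=1$ it gives the formula used in \cite{CSZ}.

The contrast with scalars is worth noting. The scalar determinant $\zeta_0(m)$ vanishes at $1+m=\delta$ when $\delta>1$ \cite{DMMM}. The product for $\zeta_2(m)$ loses absolute convergence at the same point, yet the function has no zero or pole there. The reason is that a self-adjoint $C$ cannot have the eigenvalue $im$.

\subsection{Conformal Chern--Simons gravity}\label{sec:2.3}

CSG requires the limit $m\to0$, where the pole of $R_m$ meets the continuous spectrum. The bound \eqref{Wbound} is then too weak, since $p\to1$. The remedy is that the leading part of $W_m$ flips helicity and so has no trace. A similar cancellation was used for spinors in \cite{GMP}.

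Appendix \ref{app:A} shows that, away from the diagonal and uniformly for $0<m\le1$,
\begin{equation}
G_m(x',x)=e^{-\rho}\big(g_m(\rho)\,\Pi+O(e^{-\rho})\big)\,,\qquad|g_m|\lesssim1\,.\label{estB}
\end{equation}
Here $\Pi$ is parallel transport from $x$ to $x'$, composed with the projection onto helicity $+2$ with respect to the direction of travel.

In \eqref{ARB} the geodesic between $x$ and $x'$ passes through $x$ at an angle $O(y)$ to the vertical. It is traversed upwards in $B$ and downwards in $A$. Let $\pi_\uparrow$ and $\pi_\downarrow$ be the projectors at $x$ onto helicity $+2$ with respect to these two directions. Then
\begin{equation}
\|A\|,\|B\|\lesssim y\,,\qquad B=B\pi_\uparrow+O(y^2)\,,\qquad A=\pi_\downarrow A+O(y^2)\,,\qquad\pi_\uparrow\pi_\downarrow=0\,.
\end{equation}
Together with $\|mR_m\|\le1$ this gives the uniform and integrable bound
\begin{equation}
|m\tr W_m(x,x)|\lesssim y^3\,.\label{dom}
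\end{equation}

By the spectral theorem, $mR_m$ converges strongly to the projector onto the $L^2$ kernel of $\D$ as $m\to0^+$. Likewise $mG_m\to0$, because $\D$ has continuous spectrum on $\HH$. Since $W_m$ solves elliptic equations in both arguments, $m\tr W_m(x,x)$ converges locally uniformly to $\sum_j|h_j(x)|^2$, where the $h_j$ form an orthonormal basis of the kernel. The factor \eqref{vec} is harmless, as its products converge absolutely near $m=0$. Dominated convergence now yields
\begin{equation}
\lim_{m\to0^+}m\,\partial_m\ln\zeta_2(m)=N:=\dim\{h\in L^2\ \text{TT}:\ Ch=0\}<\infty\,,\qquad|h_j|\lesssim y^{3/2}\,.\label{N}
\end{equation}

To turn this limit into \eqref{main2} we use Theorem 4 of Dyatlov and Guillarmou \cite{DG}. Applied to the geodesic flow of $X$, lifted to a vector bundle, it states that
\begin{equation}
\sum_\gamma\frac{\ell_0\,e^{-\lambda\ell}\,\tr\alpha_\gamma}{|\det(1-P_\gamma)|}\label{DG}
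\end{equation}
extends meromorphically to all $\lambda\in\mathbb C$. The sum runs over all closed orbits, with holonomy $\alpha_\gamma$ and linearised Poincar\'e map $P_\gamma$. In our case $|\det(1-P_\gamma)|=|1-q|^4/|q|^2$, and hence
\begin{equation}
\partial_m\ln\zeta_2(m)=\sum_\gamma\frac{\ell_0\,(q/|q|)^2\,|q|^{m-1}\,(1-q-\bar q+|q|^2)}{|\det(1-P_\gamma)|}\,.
\end{equation}
Each of the four terms is of the form \eqref{DG}, with a power of the complex line bundle of planes normal to the geodesics. Thus $\partial_m\ln\zeta_2$ is meromorphic at $m=0$. By \eqref{N} it equals $N/m$ plus a regular function. In appendix \ref{app:B} we prove that $N=\dim H^2(\Gamma;\mathbb R^{3,1})$, which establishes \eqref{main2}.

The conformal ghost determinant in \eqref{ZCSG} is the convergent scalar product $\zeta_0(2)$ \cite{GMY}. We arrive at
\begin{equation}
Z_{\rm CSG}=Z_{\rm E}\,\Big[\frac{\zeta_0(2)}{\zeta_2(0)}\Big]^{1/2}\,,\label{CSGfinal}
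\end{equation}
which is \emph{finite if and only if} $H^2(\Gamma;\mathbb R^{3,1})=0$. Approaching $m=0$ from below gives the complex conjugate. These two limits are the two phases considered in \cite{BGVZ}. For $\delta<1$ the result is the convergent product
\begin{equation}
Z_{\rm CSG}=Z_{\rm E}\prod_{\gamma\in\mathcal P}\prod_{a=0}^\infty\Big[\big(1-q_\gamma^{a+3/2}\bar q_\gamma^{-1/2}\big)\big(1-q_\gamma^{a+3/2}\bar q_\gamma^{\,1/2}\big)\Big]^{-1/2}\,.
\end{equation}

The fundamental group of a handlebody is free, so $H^2=0$. Hence $Z_{\rm CSG}$ is finite and non-zero on all of Schottky space, whatever the value of $\delta$.

For a wormhole between two copies of a closed surface $\Sigma$, Poincar\'e duality on $\Sigma$ identifies $N$ with the dimension of the space of $\Gamma$-invariant vectors. So $N=1$ if $\Gamma$ is Fuchsian and $N=0$ at all other points of quasi-Fuchsian space. The Fuchsian case provides an independent check of \eqref{main2}. There all $q_\gamma$ are positive, and $\zeta_2(m)=\prod_{b\ge0}Z_\Sigma(1+m+b)$ in terms of the Selberg zeta function of $\Sigma$. The latter has a simple zero at $1$ and no zero to its right. For the metric $\dd u^2+\cosh^2\!u\;g_\Sigma$ the zero mode is
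\begin{equation}
h=\frac{2\,\dd u^2-\cosh^2\!u\;g_\Sigma}{\cosh^3u}\,.
\end{equation}

\section{Special cases and their CFT duals}\label{sec:3}

We now specialise to handlebodies of genus $g$. On the CFT side, the 1-loop approximation corresponds to the limit in which correlators factorise into 2-point functions. We assume this factorisation, together with the operator content proposed in \cite{GJ,GJZ,BGVZ}, and calculate the sewing sum of the resulting generalised free theory. Subsection \ref{sec:3.1} treats one Jordan cell. The remaining subsections assemble the cases discussed in \cite{BGVZ}.

\subsection{Sewing a Jordan cell}\label{sec:3.1}

Let $O_1,\dots,O_r$ be quasi-primaries with weights $h=(3+m)/2$ and $\bar h=(m-1)/2$, where $\re m>0$ or $m=0$. They form a Jordan cell,
\begin{equation}
(L_0-h)\,O_j=(\bar L_0-\bar h)\,O_j=O_{j-1}\,,\qquad O_0=0\,.
\end{equation}
Following \cite{MRS} we use a nilpotent variable with $\epsilon^r=0$. We identify $O_j$ with $\epsilon^{r-j}$ and shift the weights to $(h+\epsilon,\bar h+\epsilon)$. The 2-point function of two such polynomials $f_1,f_2$ is the coefficient of $\epsilon^{r-1}$ in
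\begin{equation}
f_1(\epsilon)f_2(\epsilon)\,\mathcal N(\epsilon)\,z^{-2h-2\epsilon}\,\bar z^{-2\bar h-2\epsilon}\,,\qquad\mathcal N(0)\neq0\,.
\end{equation}
For the descendants $L_{-1}^a\bar L_{-1}^bO_j$ the Gram matrix is obtained by replacing the powers of $z$ and $\bar z$ with $a!\,b!\,(3+m+2\epsilon)_a\,(m-1+2\epsilon)_b$, where $(x)_a$ is the Pochhammer symbol.

This factor is invertible except in two cases: $m=1$ with $b\ge1$, and $m=0$ with $b\ge2$. In both cases it is $\epsilon$ times an invertible element. The null states are then exactly $\bar\partial O_1$ or $\bar\partial^2O_1$, respectively, and their descendants. These two operators are quasi-primaries of weights $(2,1)$ and $(3/2,3/2)$. After removing null states the one-particle space has the character
\begin{equation}
\mathrm{ch}(q)=\frac{r\,q^h\bar q^{\bar h}-\delta_{m,1}\,q^2\bar q-\delta_{m,0}\,|q|^3}{|1-q|^2}\,.\label{char}
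\end{equation}

Let $\gamma_i$, $i=\pm1,\dots,\pm g$, be the Schottky generators, with $\gamma_{-i}=\gamma_i^{-1}$ and attracting fixed points $a_i$. The partition function is a sphere correlator in which each handle inserts a complete set of Fock states at $a_i$, propagated by $q_i^{L_0}\bar q_i^{\bar L_0}$, and the dual states at $a_{-i}$. Let $e_\alpha$ and $e^\alpha$ be the corresponding one-particle insertions. Completeness says that
\begin{equation}
\sum_\alpha\big\langle\mathcal O\;e^\alpha(a_{-i})\big\rangle\,e_\alpha(a_i)=\gamma_i\cdot\mathcal O\label{link}
\end{equation}
for any one-particle operator $\mathcal O$ inserted away from $a_{-i}$. The right hand side is the M\"obius transform of $\mathcal O$, expanded around $a_i$.

The sum over Fock states in a handle is the exponential of $\sum_\alpha e^\alpha(a_{-i})e_\alpha(a_i)$, with no contractions between operators at the same point. By Wick's theorem the connected diagrams are closed loops of links \eqref{link}. A loop with $n$ links has symmetry factor $1/2n$. The absence of self-contractions forbids $\gamma_{-i}$ next to $\gamma_i$. Thus
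\begin{equation}
\ln Z^{(m,r)}=\sum_{n=1}^\infty\frac1{2n}\sum_{i_1,\dots,i_n}\Tr\big(\gamma_{i_1}\cdots\gamma_{i_n}\big)\,,\label{loops}
\end{equation}
where the inner sum runs over cyclically reduced words and the trace is over the one-particle space.

For small multipliers choose disjoint discs $D_i$ around $a_i$ such that $\gamma_i$ maps the closure of $D_j$ into $D_i$ for all $j\neq-i$. Treat $z$ and $\bar z$ as independent variables. Before null states are removed, a word $\gamma$ acts as the transpose of a weighted composition operator on holomorphic functions of $(z,\bar z)$. The underlying map is a strict contraction. Such an operator is trace class, and its trace is the trace of the weight at the fixed point divided by $|1-q_\gamma|^2$ \cite{Ruelle,GLZ}.

Here the weight is multiplication by $q_\gamma^{h+\epsilon}\bar q_\gamma^{\bar h+\epsilon}$, whose trace is $r\,q_\gamma^h\bar q_\gamma^{\bar h}$. The null states form an invariant subspace of the same type, with $r=1$. Subtracting them gives $\Tr\gamma=\mathrm{ch}(q_\gamma)$.

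The sum \eqref{loops} converges absolutely for small multipliers. If a primitive class has word length $l$, its $j$-th power occurs $l$ times among the words of length $jl$. Therefore
\begin{equation}
Z^{(m,r)}=\exp\Big[\sum_{\gamma\in\mathcal P}\sum_{j=1}^\infty\frac{\mathrm{ch}(q_\gamma^j)}{2j}\Big]=\zeta_2(m)^{-r/2}\times\begin{cases}\zeta_1(2)^{1/2}&m=1\\ \zeta_0(2)^{1/2}&m=0\\ 1&\text{otherwise.}\end{cases}\label{ZCFT}
\end{equation}
For $\re m<0$ we define $Z^{(m,r)}$ by the cell with parameter $-m$ and left- and right-movers exchanged.

\subsection{Double log, single log and massive log}

The two stress tensors give $Z^{(1,1)}Z^{(-1,1)}=Z_{\rm E}$, since $\zeta_2(1)/\zeta_1(2)=\prod_\gamma\prod_{n\ge2}(1-q_\gamma^n)$. According to \eqref{ZCFT}, each logarithmic partner and each massive primary multiplies this by the bulk factor $Z_m$ of \eqref{main1}. We list the resulting identities, with unspecified masses different from $0,\pm1$ and from each other.
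\begin{center}
\begin{tabular}{|l|l|l|}\hline
case&masses&$Z_{\rm GMG}$ equals\\ \hline
generic&$m_1,\ m_2$&$Z^{(1,1)}Z^{(-1,1)}Z^{(m_1,1)}Z^{(m_2,1)}$\\
double log&$m_1=m_2=1$&$Z^{(1,3)}Z^{(-1,1)}$\\
single log&$m_1=1$&$Z^{(1,2)}Z^{(-1,1)}Z^{(m_2,1)}$\\
massive log&$m_1=m_2$&$Z^{(1,1)}Z^{(-1,1)}Z^{(m_1,2)}$\\
critical new massive gravity&$m_1=-m_2=1$&$Z^{(1,2)}Z^{(-1,2)}$\\ \hline
\end{tabular}
\end{center}
These hold at every genus, to all orders in the multipliers, and with all multi-particle states included. The masses need not be odd integers.

No logarithm of the moduli survives in \eqref{ZCFT}, and the normalisation $\mathcal N(\epsilon)$ drops out. The 1-loop amplitude on a handlebody thus tests the weights and the null vectors. At no genus can it distinguish a Jordan cell from a diagonalisable spectrum with the same character.

\subsection{Conformal Chern--Simons gravity}

The proposed dual contains both stress tensors and an operator of weights $(3/2,-1/2)$ \cite{BGVZ,ACEGJ}. This is the case $m=0$, $r=1$. Comparison of \eqref{ZCFT} with \eqref{CSGfinal} gives
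\begin{equation}
Z_{\rm CSG}=Z^{(1,1)}Z^{(-1,1)}Z^{(0,1)}\,.
\end{equation}
The conformal ghost removes the level two null vector at every genus, as it was observed to do on the torus in \cite{BGVZ}. In this case the loop expansion \eqref{loops} has a large domain of validity. Appendix \ref{app:C} shows that for $Z^{(0,1)}$ it converges whenever the generators pair disjoint round circles, even if $\delta>1$.

\section{Summary and generalisations}\label{sec:4}

We obtained the 1-loop partition function of GMG on all convex cocompact hyperbolic 3-manifolds, with its phase, and showed that it is finite and non-zero whenever $\re m_{1,2}\neq0$. For CSG the only obstruction to finiteness is $H^2(\Gamma;\mathbb R^{3,1})$. On handlebodies both theories agree with the sewing sums of their proposed duals in the generalised free limit.

The determinant \eqref{main1} does not depend on the theory in which it appears. Any higher derivative theory whose TT kinetic operator is $C^2+1$ times a polynomial in $C$ acquires one factor $Z_m$ per root of that polynomial. If the roots have $\re m\neq0$ and no scalar mode propagates, the 1-loop partition function is again finite on all these backgrounds.

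Some questions are not answered here. We did not sum over topologies. We did not treat purely imaginary masses, nor GMG on the locus $m_1m_2=0$, where the quadratic action has an accidental gauge symmetry. For CSG with $N>0$ the zero modes need a treatment beyond the Gaussian approximation. Finally, a test of the Jordan structure by vacuum amplitudes on handlebodies has to go beyond one loop.

\appendix

\section{Green function on $\HH$}\label{app:A}

The bound \eqref{estA} follows from the Combes--Thomas method \cite{CT}. Fix $0<\eta<\re m$ and let $\phi=(\re m-\eta)\min(\rho,L)$. Self-adjointness of $\D$ and $|c_\phi|\le\re m-\eta$ imply
\begin{equation}
\re\big\langle u,\,e^\phi(m+i\D)e^{-\phi}u\big\rangle\ge\eta\,\|u\|^2\,.
\end{equation}
Take $u=e^\phi(1-\chi_0)G_m(\cdot,x)$, where $\chi_0$ is a compactly supported cutoff equal to $1$ near $x$. Then $e^\phi(m+i\D)e^{-\phi}u$ is smooth and compactly supported. Letting $L\to\infty$ shows that $e^{(\re m-\eta)\rho}G_m$ is square integrable away from $x$.

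The norm $|G_m|$ depends only on $\rho$, and spheres have area of order $e^{2\rho}$. The $L^2$ norm of $G_m$ on a unit ball at distance $\rho$ is therefore $\lesssim e^{-(1+\re m-\eta)\rho}$. Interior elliptic estimates turn this into the pointwise bound \eqref{estA}.

For \eqref{estB} we first bound $G_m$ at fixed $\rho$ as $m\to0^+$. Near zero the spectrum of $\D$ is purely TT. By the Plancherel formula \cite{CH} its spectral density is proportional to $\lambda^2+4$ times a spherical function, which is smooth in $\lambda$. So between test functions $G_m$ is the integral of a smooth density against $1/(m+i\lambda)$, plus a bounded remainder from the rest of the spectrum. This stays bounded as $m\to0^+$. By ellipticity, $G_m$ is then uniformly bounded on compact sets off the diagonal.

Now trivialise the bundle by radial parallel transport. The kernel becomes a matrix $G(\rho)$ that preserves helicity about the radial direction. Its angular covariant derivatives are
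\begin{equation}
\nabla_iG=\coth\rho\;\omega_i\,G-\frac1{\sinh\rho}\,G\,\omega_i\,,
\end{equation}
where $\omega_i$ generates rotations in the plane spanned by the $i$-th angular direction and the radial one. Up to $O(e^{-\rho})$ these are the horizontal derivatives $\nabla_i=\omega_i$ of $z$-independent fields. Hence $u=e^\rho G$ satisfies
\begin{equation}
\partial_\rho u=\big(K+O(e^{-\rho})\big)u\,,
\end{equation}
where $K$ is the constant matrix of the system \eqref{horo}. Its eigenvalues are $-m$ for helicity $+2$, $+m$ for helicity $-2$, and $\pm\nu_k$ for $|k|\le1$. It is uniformly diagonalisable for $0\le m\le1$.

By \eqref{estA}, $u\to0$ at infinity for each $m>0$. We may therefore integrate the components with positive eigenvalue from $\infty$, and the others from some $\rho_0$. All propagators in the resulting integral equations are bounded by $1$, and the perturbation is integrable. For $\rho_0$ large and independent of $m$ this gives $\sup_{\rho\ge\rho_0}|u|\lesssim|u(\rho_0)|\lesssim1$.

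Inserting this bound back, the components with positive eigenvalue are $O(e^{-\rho})$. So are those with eigenvalue $-\nu_k$, because $\nu_k\ge\sqrt3>1$. Only helicity $+2$ remains at leading order, which is \eqref{estB}.

\section{Zero modes and cohomology}\label{app:B}

The link between Codazzi tensors and cohomology with values in $\mathbb R^{3,1}$ is due to Lafontaine \cite{Lafontaine}. Hodge theorems on manifolds of infinite volume were established in \cite{MP,Olbrich}. We give a direct proof of the statement needed here.

Realise $\HH$ as the hyperboloid $\bx\cdot\bx=-1$ in $\mathbb R^{3,1}$. A tensor $h$ defines an $\mathbb R^{3,1}$-valued 1-form $\alpha_h(v)=h(v)$, with values tangent to $\HH$. For a tangent vector field $\xi$ and a function $\varphi$ one has
\begin{equation}
\dd(\xi-\varphi\bx)(v)=\nabla_v\xi-\varphi v+\big(\xi\cdot v-\nabla_v\varphi\big)\bx\,.\label{dbeta}
\end{equation}
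It follows that $\alpha_h$ is closed if and only if $h$ is symmetric and obeys the Codazzi equation $\nabla_{[\rho}h_{\sigma]\nu}=0$. It also follows that $\alpha_h=\dd\beta$ implies $h=\nabla\nabla\varphi-g\varphi$ with $\varphi=\beta\cdot\bx$. For traceless symmetric $h$ the Codazzi equation is equivalent to transversality together with $Ch=0$.

Let $h$ be an $L^2$ zero mode, so that $|h|\lesssim y^{3/2}$ by \eqref{N}. We claim that near the boundary $\alpha_h=\dd\beta$ with $\beta\to0$. In a boundary chart the horizontal frame vectors $e_i\in\mathbb R^{3,1}$ are bounded, and the vertical one is $e_y=O(1/y)$. So $\alpha_h(\partial_y)=O(y^{-1/2})$, and we can define
\begin{equation}
\beta(z,y)=\int_0^y\alpha_h(\partial_{y'})\,\dd y'=O(y^{1/2})\,.
\end{equation}
Closedness gives $\dd\beta=\alpha_h$, provided that $\alpha_h(\partial_i)=(h_{ij}e_j+h_{iy}e_y)/y$ tends to zero as a distribution in $z$. This is clear for the first term. For the second, transversality reads $\partial_y(y^{-3}h_{iy})=-y^{-3}\partial_jh_{ij}$. Hence $h_{iy}=O(y^{5/2})$ as a distribution in $z$, which suffices.

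Primitives from different charts differ by a constant that vanishes at the boundary, so they agree. Moreover,
\begin{equation}
\beta\cdot\bx=\int_0^y\frac{\dd y'}{y'}\,h_{yy}(z,y')\,\sinh\ln\frac y{y'}=O(y^{3/2})\,.\label{phidecay}
\end{equation}
With a cutoff $\chi$ equal to $1$ near the boundary we obtain a map into compactly supported cohomology,
\begin{equation}
h\mapsto\big[\alpha_h-\dd(\chi\beta)\big]\in H^1_c(X;\mathbb R^{3,1})\,.
\end{equation}

This map is injective. If the class vanishes, then $h=\nabla\nabla\varphi-g\varphi$ on all of $X$, with $\varphi\to0$ at infinity by \eqref{phidecay}. Tracelessness gives $(\nabla^2-3)\varphi=0$, and the maximum principle forces $\varphi=0$.

It is also surjective. Given a closed 1-form of compact support, subtract a term $\dd\xi$ to remove its component along $\bx$, using \eqref{dbeta}. What is left is $\alpha_k$ for a compactly supported Codazzi tensor $k$. Solve $(-\nabla^2+3)\varphi=\tr k$ by the method of images. The Green function decays as $e^{-3\rho}$, so $\varphi$ and its covariant derivatives are $O(y^3)$. Then $h=k+\nabla\nabla\varphi-g\varphi$ is a traceless Codazzi tensor in $L^2$. Its primitive at infinity is $\nabla\varphi-\varphi\bx=O(y^2)$, so $h$ is mapped to the class of $\alpha_k$.

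Hence $N=\dim H^1_c(X;\mathbb R^{3,1})$. The representation $\mathbb R^{3,1}$ is self-dual, and $X$ is oriented and aspherical. Poincar\'e duality therefore gives $N=\dim H^2(\Gamma;\mathbb R^{3,1})$.

\section{Conformal Chern--Simons gravity on Schottky space}\label{app:C}

The following argument adapts Riemann's bilinear relations to weights $(3/2,-1/2)$. For a Schottky group choose disjoint closed Jordan domains $D_i$ with smooth boundary, such that $\gamma_i$ maps the exterior of $D_{-i}$ onto the interior of $D_i$. Let $\mathcal F$ be their common exterior.

Consider tuples $f=(f_j)$, where $f_j=f_j^0(z)+\bar zf_j^1(z)$ has holomorphic $L^2$ coefficients on $D_j$. Define
\begin{equation}
\gamma^*f=(\gamma')^{3/2}(\bar\gamma')^{-1/2}f\circ\gamma\,,\qquad(\mathcal Lf)_j=\sum_{i\neq-j}\gamma_i^*f_i\,.
\end{equation}
The norm $\int|f|^2\,\dd^2x$ is M\"obius invariant. By the trace formula used in section \ref{sec:3.1}, the sum \eqref{loops} for $Z^{(0,1)}$ is $\sum_n\Tr\mathcal L^n/2n$.

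Furthermore $\det(1-\mathcal L)=\zeta_2(0)/\zeta_0(2)$ for any $\delta$. Indeed, $\zeta_2(m)$ is the Fredholm determinant of the analogous operator on holomorphic functions of $(z,\bar z)$, which is entire in $m$. At $m=0$ the functions affine in $\bar z$ form an invariant subspace, and $\bar\partial^2$ identifies the quotient with weights $(3/2,3/2)$.

Let $\psi$ and $\phi=\partial^2\Phi$ be holomorphic in $z$ and affine in $\bar z$, where $\Phi$ is of the same form and has weights $(-1/2,-1/2)$. The 1-form
\begin{equation}
\omega=\frac1{2i}\big(\psi\,\bar\partial\bar\Phi-\bar\Phi\,\bar\partial\psi\big)\dd z\,,\qquad\dd\omega=\psi\bar\phi\;\dd^2x\,,
\end{equation}
is M\"obius invariant. Put $Q_j(\psi,\phi)=\oint_{\partial D_j}\omega$. If $\psi$ is a sum of a term regular inside $D_j$ and one regular outside, Stokes' theorem shows that $Q_j$ does not depend on the choice of $\Phi$.

Suppose $\mathcal Lf=\kappa f$ with $\kappa\neq0$ and $f\neq0$. Set $g_i=\gamma_i^*f_i$, which is regular outside $D_{-i}$, and $F=\sum_ig_i$. Each $g_i$ has a single-valued potential, namely the pull-back of a potential for $f_i$. Near $\partial D_j$ the eigenvalue equation gives $F=\kappa f_j+g_{-j}$. Stokes' theorem and M\"obius invariance yield
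\begin{equation}
Q_j(f_j,f_j)=\|f_j\|^2\,,\qquad Q_j(g_{-j},g_{-j})=-\|f_{-j}\|^2\,,\qquad Q_j(f_j,g_{-j})=-Q_{-j}(g_j,f_{-j})\,.
\end{equation}
Therefore
\begin{equation}
\int_{\mathcal F}|F|^2\dd^2x=-\sum_jQ_j(F,F)=\big(1-|\kappa|^2\big)\|f\|^2-(\kappa-\bar\kappa)\sum_jQ_j(f_j,g_{-j})\,.\label{bilinear}
\end{equation}

The left hand side is strictly positive. Otherwise $\kappa f_j=-g_{-j}$ would extend to the whole sphere, with holomorphic coefficients of weight $3/2$, and would have to vanish. Hence every real eigenvalue obeys $|\kappa|<1$. In particular $\det(1-\mathcal L)\neq0$, which confirms $N=0$ for all handlebodies independently of section \ref{sec:2.3}.

If the $D_j$ are round discs, the last term of \eqref{bilinear} vanishes. To see this, map $D_j$ to the upper half-plane. The potential of $g_{-j}$ has coefficients holomorphic in the lower half-plane, so their complex conjugates on the real line extend holomorphically to the upper one. As $\bar z=z$ on the real line, $\omega$ is the boundary value of a holomorphic 1-form on $D_j$, and its integral is zero. Then all eigenvalues obey $|\kappa|<1$. Since $\mathcal L$ is trace class, $\sum_n\Tr\mathcal L^n/2n$ converges.

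\end{document}
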